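\documentclass[prl,twocolumn,10pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Optimal Quantum Cryptography in a Decoherence-Free Subspace with Photon Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest secret key rate of a lossy optical channel with an unknown collective rotation of polarization. If $T\ge2$ pulses of transmissivity $\eta$ share the rotation angle, the capacity is exactly $-(2T-1)\log_2(1-\eta)$ bits per block. It is approached in a decoherence-free subspace (DFS) with Fock states and photon counting, and no adaptive protocol exceeds it. For two pulses this replaces the rate $\eta^2$ of the two-photon protocol by about $4.33\eta$ at high loss. More generally, $r$ independent commuting noise parameters cost exactly $r$ optical modes. If the angle changes with every pulse, the rule still holds to leading order at high loss. It fails for $\eta>2/3$, where a DFS beats every scheme that reserves one mode for a fixed reference beam.
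\end{abstract}
\maketitle

Quantum key distribution (QKD) lets two distant parties, Alice and Bob, create a secret key over a channel controlled by an eavesdropper, Eve \cite{bb84,gisin}. A free-space link to a moving station has two main defects. Most photons are lost, and the polarization of the others is turned by an angle that changes with time. Photons sent close together see the same angle, so that the second defect can be removed by encoding in a decoherence-free subspace (DFS) \cite{dfs,frames}.

Wang proposed such an encoding with two photons and individual measurements \cite{wang}, and Zhang \emph{et al.} realized it, keeping the error rate below the security threshold at all tested angles \cite{zhang}. Other encodings resist arbitrary collective unitaries \cite{boileau,chen} or allow several photons in a pulse \cite{ball}. One can also tolerate a slowly varying angle \cite{laing}, add orbital angular momentum \cite{oam}, or send a bright reference, as is done for the optical phase \cite{pilot}. Yet the protocol of Refs.~\cite{wang,zhang} keeps only coincidences. At transmissivity $\eta$ it gives at most $\eta^2$ bits for two pulses, and one would like to know how much key the same two pulses can carry at best.

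The answer is known for each defect alone. A lossy mode has the secret-key capacity \cite{plob}
\begin{equation}
K_0=-\log_2(1-\eta),
\end{equation}
and the capacities of lossless dephasing channels were found in Refs.~\cite{lami,arqand}. For loss together with dephasing there are bounds \cite{zhuang,mele} and a general reduction to state distillation \cite{reduction}. For $T$ pulses with a common rotation, multirail codes of fixed photon number \cite{winnel,mele} in each circular polarization reach $(2T-2)K_0$, while Ref.~\cite{plob} excludes rates above $2TK_0$. Very recently, the lossy channel was solved at finite energy by teleporting sectors of fixed photon number \cite{pirandola,falco}. That method suits a noise which destroys all coherence between the sectors. A rotation, however, preserves superpositions of different numbers of photon pairs, and these carry key as well.

In this letter we find the exact capacity for collective rotation, and for every collective noise with commuting generators of the form given below, whenever at least two pulses share the noise. We also show that the condition of two pulses cannot be dropped. The main new ingredient is the upper bound. The work is purely analytical.

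In the circular basis a rotation by $\theta$ acts as
\begin{equation}
|R\rangle\Rightarrow e^{i\theta}|R\rangle,\qquad
|L\rangle\Rightarrow e^{-i\theta}|L\rangle .
\end{equation}
More generally, let a block consist of $T$ pulses with $d$ modes each. In every pulse, a photon in mode $i$ acquires the phase $a_i\cdot\theta$. Here the charges $a_i$ are the columns of an integer $r\times d$ matrix $A$ of rank $r\ge1$, and $\theta$ is uniform on $[0,2\pi)^r$ and independent from block to block. The rotation has $d=2$ and $A=(1,-1)$, and Ref.~\cite{zhang} uses $T=2$. Other choices of $A$ describe birefringence with fixed axes, an unknown optical phase, or the rotation of modes with orbital angular momentum.

All modes have transmissivity $0<\eta<1$. We put $\tau=1-\eta$ and $s=\eta/\tau$. The arrays $\bn$, $\bk$ and $\bl=\bn-\bk$ list the photons sent, received and lost in the $dT$ modes. Their sums over the pulses are the $d$-component vectors $n,k,l$, with total charges $\lambda=An$, $\mu=Ak$, $\nu=Al$. For vectors and arrays we write $x^n=\prod_ix_i^{n_i}$ and $n!=\prod_in_i!$, and $|x|=\sum_ix_i$ if the entries are nonnegative. Averaging over $\theta$ is the same as measuring the total charge, so one use of the channel is the isometry
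\begin{align}
V|\bn\rangle&=\sum_{\bl\le\bn}\sqrt{W(\bl|\bn)}\;|\bn-\bl\rangle_B\,|\bl,An\rangle_E,\nonumber\\
W(\bl|\bn)&=\frac{\bn!}{\bk!\,\bl!}\,\eta^{|k|}\tau^{|l|}.\label{V}
\end{align}
As usual, Eve holds all of $E$ and hears all messages. Alice and Bob may use any number of photons, quantum memories and adaptive two-way public discussion. Their best asymptotic numbers of secret bits and of maximally entangled qubit pairs per block are called $K$ and $Q_2$, with $Q_2\le K$.

Our main result is that, for every $A$, every $\eta$ and every $T\ge2$,
\begin{equation}
Q_2=K=(dT-r)K_0 .\label{main}
\end{equation}
Moreover, if $m$ blocks yield $b$ bits having squared fidelity at least $1-\epsilon$ with an ideal secret key, then
\begin{equation}
b\le m(dT-r)K_0+3\log_2\frac1{1-\epsilon}.\label{finite}
\end{equation}
Above the capacity, the fidelity therefore vanishes exponentially. Table~\ref{tab} compares Eq.~(\ref{main}) with the earlier results. Our second result concerns the rotation with $T=1$, where
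\begin{equation}
K_0\le Q_2\le K\le K_0+\log_2\Big(1+\frac{3\eta^{3/2}}{2\tau^2}\Big),\label{single}
\end{equation}
and the first inequality is strict for all $\eta>2/3$.

\begin{table}[b]
\caption{\label{tab}Secret bits carried by two pulses with a common random rotation. The two middle rows apply the cited results to this channel. The last column evaluates the formulas at 30~dB of loss.}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Rate & $\eta=10^{-3}$\\
\hline
Two-photon protocol \cite{wang,zhang} & at most $\eta^2$ & $10^{-6}$\\
Multirail codes \cite{winnel,mele} & $K\ge2K_0$ & $2.9\times10^{-3}$\\
Loss alone \cite{plob} & $K\le4K_0$ & $5.8\times10^{-3}$\\
This work & $K=3K_0$ & $4.3\times10^{-3}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with the protocol, which works for all $T\ge1$. Alice draws $\bn$ from a distribution $p$ on finitely many arrays of one fixed charge $\lambda$ and sends $|\bn\rangle$. These states span a DFS, since the noise commutes with the loss and multiplies them all by the same phase. Bob counts the photons in each mode and announces only $\mu$. Eve learns $\bl$, which already determines $\mu$. Error correction and privacy amplification of Bob's data \cite{dw} give the rate
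\begin{align}
R&=H(\bk|\bl)-H(\bk|\bn,\mu)=H(\bn|\mu)-H(\bl|\mu)\nonumber\\
&=H(\bn)+H(\mu|\bn)-H(\bl),\label{rate}
\end{align}
where $H$ is the Shannon entropy. Alice can instead send half of $\sum\sqrt{p(\bn)}|\bn\rangle|\bn\rangle$ while Bob measures only $\mu$. For each $\mu$, the states of Alice and of Eve are then diagonal, with average entropies $H(\bn|\mu)$ and $H(\bl|\mu)$. Reverse hashing distills entanglement at the difference of these entropies \cite{dw,rci}. Hence $Q_2\ge R$.

To choose $p$, we let $r$ bright modes compensate the charge of the other $c=dT-r$ modes. This is a DFS version of the reference pulses of Ref.~\cite{pilot}. Take a set $I$ of $r$ modes whose charges form an invertible matrix $A_I$, and let $A_J$ hold the charges of the remaining modes. The lattice $\Lambda=\{u\in\mathbb Z^c:A_Ju\in A_I\mathbb Z^r\}$ contains $\delta\mathbb Z^c$, where $\delta=|\det A_I|$, and so has a finite index $\iota$. Let $P$ be a multiple of $\delta$. Alice picks $\bn_J$ uniformly among the $P^c/\iota$ points of $\Lambda\cap[0,P)^c$ and sets
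\[
\bn_I=(N,\dots,N)-A_I^{-1}A_J\bn_J
\]
with a large integer $N$. The charge $\mu$ determines $\bl_J$ modulo $\Lambda$, and $\mu$ and $\bl_J$ together determine $\bl_I$. As $\bl_I$ and $\bl_J$ are independent given $\bn$, we have $H(\mu|\bn)\ge H(\bl_J\bmod\Lambda\,|\bn)+H(\bl_I|\bn)$. Thus
\begin{align}
R\ge{}&\log_2(P^c/\iota)+H(\bl_J\bmod\Lambda\,|\bn)-H(\bl_J)\nonumber\\
&-[H(\bl_I)-H(\bl_I|\bn)].
\end{align}
The bracket vanishes as $N\to\infty$ at fixed $P$, because the finitely many binomial laws of $\bl_I$ merge in total variation. Next let $P\to\infty$. A binomial variable with many trials becomes uniform modulo $\delta$, so the second term tends to $\log_2\iota$. Each entry of $\bl_J$ is less than $P$, and exceeds $\tau P+P^{2/3}$ with probability at most $e^{-2P^{1/3}}$. Therefore $H(\bl_J)\le c\log_2(\tau P)+o(1)$, and $Q_2\ge cK_0$ follows.

We now prove Eq.~(\ref{finite}) in four steps. The first is an inequality for the charges. The second uses it to assign a weight of bounded average to each loss event. The third shows that the channel divided by these weights is dominated by an intercept-resend attack, and the fourth removes the weights.

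For the first step, let $x\in(0,\infty)^d$ and define
\begin{gather}
\Gamma(x)=\sum_ix_i\,a_ia_i^{\mathsf T},\qquad w(x)=e^{-|x|}\det\Gamma(x),\nonumber\\
\gamma(n)=\int w(x)\frac{x^n}{n!}\,dx=\sum_I(\det A_I)^2\prod_{i\in I}(n_i+1).\label{gamma}
\end{gather}
The last equality follows from the Cauchy-Binet formula, with $I$ running over the sets of $r$ columns of $A$. Let $\mathcal S$ be the set of all possible total charges. For $\mu,\nu\in\mathcal S$ put
\begin{equation}
Z_\mu(x)=\sum_{Ak=\mu}\frac{x^k}{k!},\qquad
F_\nu(x)=\int_{\mathbb R^r}w(y)\,e^{\kappa\cdot t}\,dt,\label{ZF}
\end{equation}
where $y_i=x_ie^{a_i\cdot t}$ and $\kappa=\nu+\sum_ia_i$. If $\nu=Al$, then $e^{\kappa\cdot t-|y|}$ is proportional to $\prod_iy_i^{l_i+1}e^{-y_i}$. Since $A$ has rank $r$, this decays exponentially in all directions of $t$, even after multiplication by a polynomial in $y$. We claim that, for $\lambda\in\mathcal S$,
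\begin{equation}
\sum_{\mu:\ \mu,\,\lambda-\mu\in\mathcal S}\frac{Z_\mu(\eta x)}{F_{\lambda-\mu}(\tau x)}\le\frac1{F_\lambda(x)}.\label{conv}
\end{equation}

The proof is an argument of the Cram\'er-Rao type. Write $\langle\cdot\rangle$ for the average over $t$ with the normalized integrand of $F_\nu(x)$. As a function of $t$, $|y|$ has gradient $Ay$ and Hessian $\Gamma=\Gamma(y)$. The cofactor matrix $(\det\Gamma)\Gamma^{-1}$ of a Hessian has divergence-free rows \cite{evans}. With $v=\Gamma^{-1}(Ay-\kappa)$, integration by parts therefore gives
\[
\langle fv\rangle=\langle\Gamma^{-1}\nabla_tf\rangle
\]
for every polynomial $f(y)$. Set $\beta_i=a_i\cdot v$, and take for $f$ the constant $1$, the variables $y_i$, and the components of $Ay-\kappa$ in turn. We obtain
\begin{equation}
\langle\beta_i\rangle=0,\qquad\sum_i\langle y_i\beta_i\rangle=r,\qquad\sum_i\langle y_i\beta_i^2\rangle=r,
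\end{equation}
using $\sum_iy_ia_i^{\mathsf T}\Gamma^{-1}a_i=r$ and $\sum_iy_i\beta_i^2=(Ay-\kappa)\cdot v$. Let $h_i=1/\langle1/y_i\rangle$, which is zero if the average diverges. Expanding the square,
\begin{equation}
0\le\sum_i\Big\langle\frac{(y_i-h_i-y_i\beta_i)^2}{y_i}\Big\rangle
=\langle|y|\rangle-\sum_ih_i-r.\label{CR}
\end{equation}
Now put $f_\nu=1/F_\nu$ for $\nu\in\mathcal S$, and $f_\nu=0$ otherwise. Then
\begin{equation}
\frac{d}{d\xi}f_\nu(\xi x)\ge\sum_ix_if_{\nu-a_i}(\xi x).\label{super}
\end{equation}
Indeed, for $\nu\in\mathcal S$ and $\xi=1$ the left side is $(\langle|y|\rangle-r)f_\nu$ and the $i$th term on the right is $h_if_\nu$ or zero, so Eq.~(\ref{CR}) applies. Other $\xi>0$ follow by rescaling $x$. For $\nu\notin\mathcal S$ both sides vanish. By Eq.~(\ref{super}), each finite sum
\[
\sum_{|k|\le q}\frac{[(1-\xi)x]^k}{k!}\,f_{\lambda-Ak}(\xi x)
\]
has a nonnegative derivative on $\tau\le\xi\le1$. Comparing the two ends and letting $q\to\infty$ proves Eq.~(\ref{conv}).

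For the second step, fix $n$ and $\lambda=An$. Let $p_\mu(n)$ be the probability that Bob receives the charge $\mu$, and consider only those $\mu$ with $p_\mu(n)>0$. Define
\begin{equation}
J_\mu(n)=\int\frac{w(\tau x)\,x^n}{n!\,Z_\mu(\eta x)}\,dx .
\end{equation}
This is finite, since $Z_\mu$ contains a monomial that divides $x^n$. Multiply the integrand by $F_\lambda(x)/F_\lambda(x)$, write the numerator as the integral in Eq.~(\ref{ZF}), and change variables from $x$ to $y$ at fixed $t$. With $\rho=\sum_ia_i$ we have $dx=e^{-\rho\cdot t}dy$, $x^n=e^{-\lambda\cdot t}y^n$, $Z_\mu(\eta x)=e^{-\mu\cdot t}Z_\mu(\eta y)$ and $F_\lambda(x)=e^{(\lambda+\rho)\cdot t}F_\lambda(y)$. The integral over $t$ then produces $F_{\lambda-\mu}(\tau y)$, so that
\[
J_\mu(n)=\int w(y)\frac{y^n}{n!}\,\frac{F_{\lambda-\mu}(\tau y)}{Z_\mu(\eta y)F_\lambda(y)}\,dy .
\]
By the Cauchy-Schwarz inequality, $\gamma(n)^2/J_\mu(n)$ is at most the same integral with the last fraction inverted. Summing over $\mu$ with Eq.~(\ref{conv}) gives
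\begin{equation}
\sum_\mu\frac{\gamma(n)}{J_\mu(n)}\le1 .\label{Jsum}
\end{equation}

Let $D_n=\prod_i\binom{n_i+T-1}{n_i}$ be the number of arrays with totals $n$. The weight of a loss event is
\begin{equation}
C(n,l)=\tau^{-d}\,\frac{\gamma(l)D_n}{\gamma(n)D_l}\cdot\frac{\gamma(n)}{p_\mu(n)J_\mu(n)},\label{C}
\end{equation}
where $\mu=A(n-l)$. Denote the average over the loss at fixed $n$ by $\E$. The Cauchy-Schwarz inequality and Eq.~(\ref{Jsum}) show, for all $T\ge1$, that
\begin{equation}
\big(\E\sqrt C\big)^2\le\tau^{-d}\,\E\frac{\gamma(l)D_n}{\gamma(n)D_l}.\label{moment}
\end{equation}
The $l_i$ are independent binomial variables, and
\[
\E\prod_{j=1}^q\frac{n_i+j}{l_i+j}=\sum_{l_i=0}^{n_i}\binom{n_i+q}{l_i+q}\tau^{l_i}\eta^{n_i-l_i}\le\tau^{-q}.
\]
The same bound holds for $j=2,\dots,q+1$, because each ratio is nonincreasing in $j$. Suppose now that $T\ge2$. In the term $I$ of $\gamma(l)/D_l$, each factor $l_i+1$ of Eq.~(\ref{gamma}) cancels against $D_l$, leaving $d(T-1)-r$ factors in the denominator. Applying the binomial bound to every term, we find
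\begin{equation}
\Omega\equiv\sup_n\big(\E\sqrt C\big)^2\le\tau^{-(dT-r)}.\label{Omega}
\end{equation}
This is the only place where two pulses are needed.

For the third step, let $V_z$ be the operator of Eq.~(\ref{V}) with each amplitude multiplied by $C^{-z/2}$, and let $\mathcal N_z(\cdot)=\mathrm{Tr}_E\,V_z(\cdot)V_z^\dagger$. We show that for $\mathrm{Re}\,z=1$ there is a measure-and-prepare channel $\mathcal M_z$ such that $\mathcal M_z-\mathcal N_z$ is completely positive. Comparisons of this kind are known for a fixed photon number \cite{chiribella,pirandola,falco}. Ours has to keep the coherence between photon numbers.

Define a measure $d\sigma$ on field amplitudes $\alpha\in\mathbb C^{dT}$ by $\alpha_i=\sqrt{sy_i}\,u_i$. Here $y$ has the density $w(y)$, and the $u_i$ are independent uniform unit vectors in $\mathbb C^T$. This measure is invariant under the phase of each mode. The multinomial theorem gives $\sum_{\bk:Ak=\mu}|\alpha^{\bk}|^2/\bk!=Z_\mu(sy)$, abbreviated $Z_\mu$. Since $|u^{\bn}|^2$ has the average $\bn!/(n!D_n)$,
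\begin{align}
G_{\bl}&\equiv\int|\alpha^{\bl}|^2d\sigma=\frac{\bl!\,s^{|l|}\gamma(l)}{D_l},\nonumber\\
M_{\bn}&\equiv\int\frac{|\alpha^{\bn}|^2}{Z_\mu}\,d\sigma=\frac{\bn!\,\eta^{|n|}\tau^dJ_\mu(n)}{D_n}.
\end{align}
Comparison with Eq.~(\ref{C}) yields
\begin{equation}
\frac{W(\bl|\bn)}{C(n,l)}=p_\mu(n)\,\frac{M_{\bn}}{\bk!\,G_{\bl}}.
\end{equation}
The Kraus operators of $\mathcal N_z$ are labelled by $(\bl,\lambda)$, and we group them by $\lambda$ and $\mu=\lambda-Al$. Within a group, $C$ is a function of $n$ times a function of $l$. Up to an overall phase, each Kraus operator is therefore $B_{\bl}\Theta_{\lambda\mu}$, where
\[
B_{\bl}=\sum_{\bk:Ak=\mu}\sqrt{\frac{M_{\bk+\bl}}{\bk!\,G_{\bl}}}\;|\bk\rangle\langle\bk+\bl| .
\]
The operator $\Theta_{\lambda\mu}$ is diagonal and supported on the charge $\lambda$, with entries of modulus $\sqrt{p_\mu(n)}$. Thus $\sum_{\lambda,\mu}\Theta_{\lambda\mu}^\dagger\Theta_{\lambda\mu}=1$.

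The channel $\mathcal M_z$ first performs the measurement $\{\Theta_{\lambda\mu}\}$. On the support of $\Theta_{\lambda\mu}$ it then measures the resolution of the identity $|e_\alpha\rangle\langle e_\alpha|\,d\sigma/Z_\mu$ and sends Bob the unit vector $|g_\alpha\rangle/\sqrt{Z_\mu}$, where
\[
|e_\alpha\rangle=\sum_{\bn}\frac{\alpha^{\bn}}{\sqrt{M_{\bn}}}|\bn\rangle,\qquad
|g_\alpha\rangle=\sum_{\bk:Ak=\mu}\frac{\alpha^{\bk}}{\sqrt{\bk!}}|\bk\rangle .
\]
As for any continuous measurement, $|e_\alpha\rangle$ need not be normalizable. Take a vector $\psi$ in this support and an output vector $\phi$, both with bounded photon number and possibly entangled with an auxiliary system. Let $f(\alpha)=\langle\phi|\big(|g_\alpha\rangle\langle e_\alpha|\otimes1\big)|\psi\rangle$, a polynomial in $\alpha$ and $\bar\alpha$. Phase invariance gives
\[
\langle\phi|B_{\bl}|\psi\rangle=\int\frac{f}{Z_\mu}\,\frac{\alpha^{\bl}}{\sqrt{G_{\bl}}}\,d\sigma .
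\]
The functions $\alpha^{\bl}/\sqrt{G_{\bl}}$ are orthonormal, so by Bessel's inequality
\begin{equation}
\sum_{\bl:Al=\lambda-\mu}|\langle\phi|B_{\bl}|\psi\rangle|^2\le\int\frac{|f|^2}{Z_\mu^2}\,d\sigma .
\end{equation}
The right side is the expectation of $|\phi\rangle\langle\phi|$ after measuring $\alpha$ and resending. Summing over $\lambda,\mu$ and extending by continuity shows that $\mathcal M_z-\mathcal N_z$ is completely positive.

For the fourth step we use the privacy test \cite{horodecki,wtb}, which is also valid in infinite dimensions \cite{falco}. When Alice and Bob keep all their local ancillas, a key protocol becomes a protocol of local operations and classical communication. If it gives $b$ bits with squared fidelity at least $1-\epsilon$, there is a projector $\Pi$ whose expectation is at least $1-\epsilon$ in the final state and at most $2^{-b}$ in every separable state. We combine this test with complex interpolation, which was applied to quantum divergences by Beigi \cite{beigi} and to two-way capacities by Christandl and M\"uller-Hermes \cite{cmh}.

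Purify the initial state and all operations of the protocol, replace each of the $m$ isometries $V$ by $V_z$, and apply $\Pi$ at the end. Call the resulting vector $\Psi(z)$. Then $\|\Psi(0)\|^2\ge1-\epsilon$. The vectors $V_z|\bn\rangle$ are mutually orthogonal, so $\|V_z\|^2=\sup_n\E\,C^{-\mathrm{Re}\,z}$. On the line $\mathrm{Re}\,z=-1/2$ this gives $\|\Psi(z)\|^2\le\Omega^{m/2}$. On the line $\mathrm{Re}\,z=1$, replacing each $\mathcal N_z$ by $\mathcal M_z$ can only increase the expectation of $\Pi$ and leaves a separable state, so that $\|\Psi(z)\|^2\le2^{-b}$. Between the lines $\|V_z\|^2\le1+\sqrt\Omega$, and each $V_z|\bn\rangle$ is an entire function. Hence $\Psi$ is bounded and continuous on the strip and analytic inside it. Hadamard's three-lines theorem gives
\begin{equation}
1-\epsilon\le\big(\Omega^{m/2}\big)^{2/3}\big(2^{-b}\big)^{1/3}.\label{three}
\end{equation}
Together with Eq.~(\ref{Omega}), this proves Eq.~(\ref{finite}) and completes the proof of Eq.~(\ref{main}).

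We turn to a rotation that is drawn anew for each pulse, so that $T=1$, $D_n=1$ and $\gamma(n)=|n|+2$. Equation~(\ref{three}) still gives $K\le\log_2\Omega$, and Eq.~(\ref{moment}) becomes
\begin{equation}
\big(\E\sqrt C\big)^2\le\frac1\tau\Big(1+\frac{2s}{|n|+2}\Big)\le\frac1\tau\Big(1+\frac{3s}{|n|+3}\Big).\label{bright}
\end{equation}
For weak pulses we need another estimate. Let $k^0=(\mu,0)$ or $(0,-\mu)$ be the smallest occupation of charge $\mu$, and put $n'=n-k^0\ge l$. Then $Z_\mu(x)\le e^{x_1x_2}x^{k^0}/k^0!$. Under the density proportional to $w(y)y^{n'}$, the mean of $y_1y_2$ is
\[
(n_1'+1)(n_2'+1)\frac{|n'|+4}{|n'|+2}\le\frac{(|n|+3)^2}4 .
\]
Substituting $y=\tau x$ in $J_\mu$ and using Jensen's inequality, we get
\[
\tau^2J_\mu(n)\ge\frac{\gamma(n')}{W(n'|n)}\,e^{-s^2(|n|+3)^2/4}.
\]
As $W(n'|n)\le p_\mu(n)$ and $\gamma(l)\le\gamma(n')$, it follows that $\ln C\le s^2(|n|+3)^2/4$. If $|n|+3\le2\tau/\sqrt\eta$, this gives $C\le e^\eta\le1/\tau$. For all other $n$ we use Eq.~(\ref{bright}). This proves the upper bound in Eq.~(\ref{single}).

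It remains to exceed $K_0$ when $\eta>2/3$. Alice uses the states $|j,j\rangle$ with $j$ photons in each circular polarization. Subspaces of fixed photon-number difference are familiar from pair-cat codes \cite{albert}. She draws $j$ from the geometric distribution of mean $N$. Equation~(\ref{rate}) remains achievable by truncating $j$: its first two terms converge, and by concavity the truncated $H(\bl)$ is in the limit no larger than the full one. Let $L=l_1+l_2$, and note that $\mu=l_2-l_1$. We work in nats at fixed $\eta$. The geometric distribution has the largest entropy for its mean, so
\begin{align}
R&=H(j)-H(L)+H(\mu|j)-H(\mu|L)\nonumber\\
&\ge-\ln(2\tau)+H(\mu|j)-H(\mu|L)-O(1/N).\label{R1}
\end{align}

To bound $H(\mu|L)$, compare with the discrete Gaussian proportional to $e^{-\mu^2/2\zeta}$ on the integers of the same parity as $L$, where $\zeta=\eta(L+1)$. By Poisson summation its normalization is $\frac12\sqrt{2\pi\zeta}\,[1+O(e^{-\pi^2\zeta/2})]$. Given $j\ge1$ and $L$, the number $l_1$ is hypergeometric, and the mean of $\mu^2$ is $L(2j-L)/(2j-1)$. Averaging over the binomial law of $L$ gives
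\begin{align*}
\E\frac{\mu^2}{2\zeta}&=\frac{2j\tau-1+\eta^{2j}}{2\tau(2j-1)}=\frac12-\frac\eta{4\tau j}+O(j^{-2}),\\
\E\ln(L+1)&=\ln(2\tau j)+\frac{2-\eta}{4\tau j}+O(j^{-2}).
\end{align*}
By Gibbs' inequality, $H(\mu|L)$ is at most the average over $j$ of
\begin{equation}
\tfrac12\ln(4\pi e\eta\tau j)-\ln2+\frac{2-3\eta}{8\tau j}+O(j^{-2}).\label{HL}
\end{equation}
The term $j=0$ contributes only $O(1/N)$.

For given $j$, the charge $\mu$ is a sum of $j$ independent symmetric variables with values $0,\pm1$. Let $Q$ be its law, and $\varphi$ the Gaussian density with the same variance $2\eta\tau j$. Poisson summation gives $\sum_\mu\varphi(\mu)\ge1$, so the entropy of $Q$ is at least
\begin{equation}
\tfrac12\ln(4\pi e\eta\tau j)-\sum_\mu\Big(Q\ln\frac Q\varphi-Q+\varphi\Big).\label{Hj}
\end{equation}
The sum is $o(1/j)$. To see this, we use the local Edgeworth expansion \cite{petrov}. Its odd terms vanish here, and it states that, uniformly in $\mu$,
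\[
|Q-\varphi|\le O(1/j)\,(1+\mu^4/j^2)\,\varphi+O(j^{-2}).
\]
Each summand in Eq.~(\ref{Hj}) is bounded both by $(Q-\varphi)^2/\varphi$ and by $|Q-\varphi|\max\{1,-\ln\varphi\}$. Where the first error term is the larger one, the first bound sums to $O(j^{-2})$. At the other points with $|\mu|\le\sqrt j\ln j$, the second bound sums to $O(j^{-3/2}\ln^3j)$. Beyond that range, Hoeffding's inequality makes the contribution smaller than any power of $1/j$.

The geometric average of $1/j$ over the terms $j\ge1$ is $\ln(N+1)/(N+1)$. Equations~(\ref{R1})--(\ref{Hj}) therefore give
\begin{equation}
R\ge\ln\frac1\tau+\Big[\frac{3\eta-2}{8\tau}+o(1)\Big]\frac{\ln N}N ,\label{excess}
\end{equation}
which exceeds $\ln(1/\tau)$ at large finite $N$ when $\eta>2/3$. By contrast, suppose one of the two modes carries a fixed, publicly known reference beam. Bob could then prepare that beam and apply the rotation himself, so the rate is at most $K_0$ however bright the beam is. The gain in Eq.~(\ref{excess}) is small, but it shows that encoding in a DFS can be strictly better than such a calibration.

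The same balanced code reaches the capacity for $T\ge2$, without a bright compensating mode. Alice spreads the $j$ photons of each polarization uniformly over all occupation patterns of the $T$ pulses. In Eq.~(\ref{rate}) this adds at least the average of $\ln(D_n/D_l)$. For each $j$, Jensen's inequality bounds it below by $2\sum_{q=1}^{T-1}\ln[(j+q)/(\tau j+q)]$. With $2N$ photons per block on average, the rate is thus within $O(\ln N/N)$ of $(2T-1)K_0$ bits.

In summary, a collective noise with $r$ commuting parameters removes exactly $r$ modes from the secret-key capacity of a lossy channel, provided that two or more pulses share it. For the rotation channel of Ref.~\cite{zhang}, the optimal rate is $-3\log_2(1-\eta)$. Since the output of our codes does not depend on $\theta$, Eq.~(\ref{main}) is also the best rate that can be guaranteed when the statistics of the angle are unknown.

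These capacities refer to a characterized channel and ideal devices. An implementation would need multiphoton sources, number-resolving detectors and test rounds with superpositions of code words, which we have not analyzed. The upper bound applies to any implementation and can serve as a benchmark for links to moving stations. The present argument does not settle the exact value for a single pulse, the capacity at a fixed photon budget, or noise with noncommuting generators.

\end{document}
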